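\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hmargin=1in,vmargin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\SP}{\#\mathsf{P}}
\newcommand{\GapP}{\mathsf{GapP}}
\newcommand{\UP}{\mathsf{UP}}
\newcommand{\PP}{\mathsf{PP}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\DeclareMathOperator{\NSym}{NSym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sh}{sh}

\begin{document}

\title{Antipodes, involutions, and obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}
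\maketitle

\begin{abstract}
Benedetti and Sagan found cancellation-free formulas for the antipode of an immaculate noncommutative symmetric function indexed by a hook or by a composition with two parts. They asked whether there is such a formula for all compositions. We prove that there is one, with terms recognizable in polynomial time, if and only if $\UP=\PP$, an equality which would collapse the polynomial hierarchy to $\NP$. The reason is that every $\GapP$ function can be realized exactly by the coefficients of the antipode on rectangles. Rectangles are also the only obstruction: on any class of compositions of bounded Durfee rank, a cancellation-free formula exists unconditionally. For compositions with three parts we give an explicit formula in terms of lattice walks. Finally, we obtain the same obstruction for the expansion of immaculate functions in the ribbon basis.
\end{abstract}

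\section{Introduction}

Let $\NSym$ be the Hopf algebra of noncommutative symmetric functions~\cite{GKLLRT} over $\mathbb{Q}$. As an algebra it is free on generators $H_1,H_2,\dots$, and its coproduct is $\Delta H_n=\sum_i H_i\otimes H_{n-i}$, where $H_0=1$ and $H_n=0$ for $n<0$. Write $H_\mu=H_{\mu_1}\cdots H_{\mu_k}$ for any integer sequence $\mu$. If $\al=(\al_1,\dots,\al_k)$ is a composition, then the \emph{immaculate function} of Berg, Bergeron, Saliola, Serrano and Zabrocki~\cite{BBSSZ} is
\begin{equation}\label{JT}
\cS_\al=\sum_{\si\in\fS_k}\sgn(\si)\,H_{\al_1-1+\si(1)}\cdots H_{\al_k-k+\si(k)}.
\end{equation}
These functions form a basis, so the antipode $S$ defines integers $c_{\al,\be}$ by
$$
S(\cS_\al)=\sum_\be c_{\al,\be}\,\cS_\be .
$$
Benedetti and Sagan determined these integers in two cases. We restate their results without tableaux, writing $\chi$ for the truth value of a statement and $\ell(\be)$ for the number of parts of $\be$.

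\begin{thm}[\cite{BS}]\label{BSthm}
For hooks, $S(\cS_{a,1^b})=(-1)^{a+b}\cS_{b+1,1^{a-1}}$. If $\al=(a,b)$ and $|\be|=a+b$, then $c_{\al,\be}=0$ unless all parts of $\be$ are at most $2$, in which case
$$
(-1)^{a+b}c_{\al,\be}=\chi(\text{the last $2$ of $\be$ is $\be_b$})-\chi(\ell(\be)=b-1).
$$
\end{thm}

They reported that their method became unwieldy for three parts, and asked for a cancellation-free formula valid for every $\al$~\cite[Section 11, Question 2]{BS}. To answer such a question one has to say what a formula is, since $c_{\al,\be}$ can always be written as a sum of $|c_{\al,\be}|$ equal signs. We use the very permissive convention of Ikenmeyer, Pak and Panova~\cite{IPP}, under which the terms only have to be recognizable in polynomial time. Compositions will always be written in unary. A \emph{cancellation-free formula} on a set $\cC$ of compositions is an identity
$$
S(\cS_\al)=\sum_{F\in\cF_\al}\sgn(F)\,\cS_{\sh F}\qquad(\al\in\cC)
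$$
with the following properties.
\begin{enumerate}
\item Elements of $\cF_\al$ with the same shape $\sh F$ have the same sign $\sgn(F)=\pm1$.
\item Elements of $\cF_\al$ are binary strings of length bounded by a polynomial in $|\al|$.
\item There is a polynomial-time algorithm which, given $\al\in\cC$ and $F$, decides whether $F\in\cF_\al$ and, if so, finds its sign and shape.
\end{enumerate}
This covers the usual rules in terms of tableaux, paths or orientations, as well as the fixed points of any efficiently computable sign-reversing involution which removes all cancellation.

Recall that a function on binary strings $w$ is in $\SP$ if it counts witnesses for $w$ which have polynomial length and can be checked in polynomial time. The class $\GapP$ consists of the differences of two such functions~\cite{FFK}. A language is in $\PP$ if it has the form $\{w: f(w)>0\}$ with $f\in\GapP$, and in $\UP$ if its indicator function is in $\SP$. We have $\UP\subseteq\NP\subseteq\PP$, and $\PP$ is closed under complement. So $\UP=\PP$ would force $\NP=\coNP$ and collapse the polynomial hierarchy to $\NP$.

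Our first theorem says that the coefficients $c_{\al,\be}$ are as complicated as a signed count can be.

\begin{thm}\label{universal}
Let $f\in\GapP$. From any string $w$ one can construct, in polynomial time, a rectangle $\al=(M^k)$ and a composition $\be$ with all parts in $\{1,2\}$ such that
$$
c_{\al,\be}=f(w).
$$
\end{thm}

The second locates the boundary of what is possible. The \emph{(Durfee) rank} of $\al$ is the largest $d$ such that $\al$ has at least $d$ parts of size at least $d$. The compositions in Theorem~\ref{BSthm} have rank at most two. Call $\cC$ \emph{hereditary} if it is closed under deleting a part and under decreasing a part.

\begin{thm}\label{dichotomy}
Let $\cC$ be a set of compositions.
\begin{enumerate}
\item[(a)] If the rank is bounded on $\cC$, then there is a cancellation-free formula on $\cC$.
\item[(b)] If $\cC$ contains all rectangles, then there is a cancellation-free formula on $\cC$ if and only if $\UP=\PP$.
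\end{enumerate}
Every hereditary set falls under exactly one of these two cases.
\end{thm}

Thus the question of Benedetti and Sagan has a negative answer unless $\UP=\PP$. Since (b) is an equivalence, this hypothesis cannot be weakened.

Section~\ref{sec:tab} expresses $c_{\al,\be}$ as a signed count of tableaux. In Section~\ref{sec:three} we extend Theorem~\ref{BSthm} to an explicit cancellation-free formula for all compositions with three parts. Part (a) of Theorem~\ref{dichotomy} is proved in Section~\ref{sec:rank}, where the formula is algorithmic rather than closed. In Section~\ref{sec:rect} a sign-reversing involution turns certain coefficients for rectangles into signed counts of permutations with bounded partial sums. These are used in Section~\ref{sec:hard} to prove Theorem~\ref{universal} and part (b). Section~\ref{sec:ribbon} treats the ribbon basis, and the last section lists some questions.

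The closest earlier work after~\cite{BS} is that of Campbell~\cite{Cam17,Cam23} and of Allen and Mason~\cite{AM}. It gives cancellation-free expansions of $\cS_\al$ and $S(\cS_\al)$ in the \emph{ribbon} basis for rectangles and certain other shapes; see~\cite{CD} for a recent account. Campbell~\cite{Cam23} also explored passing from there to the immaculate basis, and Theorem~\ref{universal} shows that the difficulty of this step is intrinsic. By contrast, the question in~\cite{BS} about an involution for Schur functions has been answered positively by Cho, Hwang and Lee~\cite{CHL}. The strategy of ruling out a combinatorial formula by hiding a packing problem in a Jacobi--Trudi sum is due to Ikenmeyer, Pak and Panova~\cite{IPP}, who applied it to symmetric group characters. The equality $\UP=\PP$ was identified as the obstruction to subtracting within $\SP$ by Ogiwara and Hemachandra~\cite{OH}.

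\section{The tableau expansion}\label{sec:tab}

The diagram of a composition $\be$ has $\be_r$ left-justified cells in the $r$th row from the top. As in~\cite{BS}, a \emph{dual immaculate tableau} of shape $\be$ fills these cells with positive integers so that each row is strictly increasing and the first column is weakly increasing. Its \emph{content} lists the multiplicities of $1,2,\dots$. The one fact we need about immaculate functions, besides~\eqref{JT}, is the following consequence of the product rule in~\cite{BBSSZ}, recorded in~\cite[Section 8]{BS}:
\begin{equation}\label{SH}
S(H_\mu)=(-1)^{|\mu|}\sum_T\cS_{\sh T},
\end{equation}
where $T$ runs over the dual immaculate tableaux of content $(\mu_k,\dots,\mu_1)$. This remains true if some $\mu_i$ are zero, by relabeling, and if some $\mu_i$ is negative, since then both sides vanish.

Let $K_\be(x_1,\dots,x_k)$ be the content generating function for dual immaculate tableaux of shape $\be$ with entries in $[k]=\{1,\dots,k\}$. For a set of integers $U=\{u_1<\dots<u_j\}$, define the alternant
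$$
A_U(y_1,\dots,y_j)=\sum_{\tau\in\fS_j}\sgn(\tau)\,y_1^{u_{\tau(1)}}\cdots y_j^{u_{\tau(j)}}.
$$
Square brackets around a monomial denote extraction of its coefficient.

\begin{lem}\label{signed}
Let $\al$ and $\be$ be compositions of $n$, let $k=\ell(\al)$, and put $\de_i=\al_{k+1-i}+i$. Then
$$
(-1)^n c_{\al,\be}=\sum_{(\tau,T)}\sgn(\tau)=[x_1^{\de_1}\cdots x_k^{\de_k}]\ A_{[k]}(x_1,\dots,x_k)\,K_\be(x_1,\dots,x_k),
$$
where $\tau\in\fS_k$ and $T$ is a dual immaculate tableau of shape $\be$ and content $(\de_1-\tau(1),\dots,\de_k-\tau(k))$. In particular, $(\al,\be)\mapsto c_{\al,\be}$ is in $\GapP$.
\end{lem}
\begin{proof}
Apply~\eqref{SH} to each term of~\eqref{JT}, and substitute $\tau(i)=k+1-\si(k+1-i)$, which preserves the sign. This gives the first equality, and the second restates it.
\end{proof}

\section{Compositions with three parts}\label{sec:three}

Fix $\al=(\al_1,\al_2,\al_3)$, and put $n=|\al|$ and $g=\al_3$. Let $\be=(\be_1,\dots,\be_\ell)$ be a composition of $n$ with all parts at most $3$, and let $t$ be the number of parts equal to $3$. Extend $\be$ by the conventions $\be_0=3$ and $\be_j=0$ for $j>\ell$, and define
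$$
p=\max\{j\ge0:\be_j\ge2\},\qquad q=\max\{j\ge0:\be_j=3\}.
$$
Let $a_j$ be the number of twos among $\be_1,\dots,\be_j$, so that $a_j=0$ for $j\le0$. Call $\be$ \emph{admissible} if $q\le g$ and one of the following mutually exclusive conditions holds. The corresponding line of the table defines integers $a$, $y$ and $y'$.
$$
\begin{array}{c|l|c|c|c}
 &\text{condition}& a & y & y'\\ \hline
1&\be_g=3 & a_{g-1} & p & \ell+1\\
2&\be_{g-1}\le2,\ \be_g=2 & a_{g-2} & p+1 & \ell+2\\
3&\be_{g-1}=3,\ \be_g=1,\ p>g & a_{g-2} & \ell+2 & p+1\\
4&\be_{g-1}=2,\ \be_g=1,\ p>g & a_{g-2} & \ell+3 & p+2\\
5&\be_{g-1}=3,\ p=g-1 & a_{g-2} & \ell+2 & p\\
6&\be_{g-1}=2,\ p=g-1 & a_{g-2} & \ell+3 & p\\
7&\ell=g-2 & a_{g-2} & \ell+1 & \ell+2
\end{array}
$$
Set
$$
r=\al_2+\al_3-t-y,\qquad r'=\al_2+\al_3-t-y'.
$$
Consider walks on $\mathbb{Z}$ which start at $0$, take $a$ steps $\pm1$, and never visit the point $r+r'-a$. Let $W_\be$ be the set of such walks with $r$ up steps, and $W'_\be$ the set of those with $r'$ up steps. Binomial coefficients $\binom aj$ are zero unless $0\le j\le a$.

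\begin{thm}\label{three}
For every composition $\al$ of $n$ with three parts,
$$
S(\cS_\al)=(-1)^n\sum_\be\left(\binom{a}{r}-\binom{a}{r'}\right)\cS_\be
=(-1)^n\sum_\be\bigl(|W_\be|-|W'_\be|\bigr)\cS_\be,
$$
where the sums are over admissible $\be$. For each $\be$ at least one of $W_\be$ and $W'_\be$ is empty, so the second expression is cancellation free.
\end{thm}
\begin{proof}
We have $A_{[3]}=x_1x_2^2x_3^3\prod_{i<j}(1-x_i/x_j)$. By homogeneity we may set $x_3=1$ and $x_2=u$ in Lemma~\ref{signed}, obtaining
$$
(-1)^nc_{\al,\be}=[x_1^gu^{\al_2}]\ (1-x_1/u)(1-x_1)(1-u)\,K_\be(x_1,u,1).
$$
This is zero if $\be$ has a part larger than $3$, so assume it does not.

Suppose that exactly $m$ rows of a tableau begin with $1$. These are the top $m$ rows, and they include all rows of length three, so $q\le m\le \ell$. Their generating function is $x_1^m\Pi_m$, where
$$
\Pi_m=\prod_{j=1}^m\ep_{\be_j},\qquad \ep_0=\ep_1=1,\quad \ep_2=1+u,\quad \ep_3=u.
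$$
The rest of the tableau is determined by the number $j$ of rows beginning with $1$ or $2$. It has weight $u^{j-m}$, and $j$ can be any integer with $\max(p,m)\le j\le\ell$. Writing $z=u^{\ell+1}$, we get
$$
(1-u)K_\be=\sum_m (x_1/u)^mD_m,\qquad
D_m=\begin{cases}\Pi_m\,(u^{\max(p,m)}-z)&\text{if }q\le m\le\ell+1,\\ 0&\text{otherwise.}\end{cases}
$$
Including $m=\ell+1$ is harmless because the expression vanishes there. Since $(1-x_1/u)(1-x_1)=1-(1+u)(x_1/u)+u(x_1/u)^2$, it follows that
$$
(-1)^nc_{\al,\be}=[u^{\al_2+\al_3}]\,\Phi,\qquad \Phi=D_g-(1+u)D_{g-1}+uD_{g-2}.
$$
We claim that $\Phi=u^t(1+u)^a(u^y-u^{y'})$ if $\be$ is admissible, and $\Phi=0$ otherwise.

If $q>g$ or $\ell<g-2$, then all three terms vanish. If $\ell=g-2$, then $\Phi=\Pi_{g-2}(u^{\ell+1}-u^{\ell+2})$, which is line 7. If $q=g$, then $\Phi=\Pi_g(u^p-z)$, which is line 1. So we may assume $q\le g-1\le\ell$. Note that $D_{g-2}=0$ when $\be_{g-1}=3$.

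First let $p\ge g$. Then $\be_g\in\{1,2\}$ and $\Phi=(u^p-z)\Psi$, where
$$
\Psi=\begin{cases}
\Pi_{g-1}(\ep_{\be_g}-1-u)&\text{if }\be_{g-1}=3,\\
\Pi_{g-2}\bigl(\ep_{\be_{g-1}}(\ep_{\be_g}-1-u)+u\bigr)&\text{if }\be_{g-1}\le2.
\end{cases}
$$
If $(\be_{g-1},\be_g)$ is $(3,2)$ or $(1,1)$, then $\Psi=0$. If it is $(1,2)$ or $(2,2)$, then $\Psi=u\Pi_{g-2}$. The pairs $(3,1)$ and $(2,1)$ give $-u\Pi_{g-1}$ and $-u^2\Pi_{g-2}$, respectively. These are lines 2--4.

Now let $p<g$. Then $\ep_{\be_g}=1$ and $D_g-(1+u)D_{g-1}=\Pi_{g-1}(uz-u^{g-1})$. If $\be_{g-1}=3$, then $p=g-1$ and this is line 5. If $\be_{g-1}=2$, then again $p=g-1$, and
$$
\Phi=\Pi_{g-2}\bigl((1+u)(uz-u^p)+u(u^p-z)\bigr)=\Pi_{g-2}(u^2z-u^p),
$$
which is line 6. If $\be_{g-1}=1$, then $\Phi=\Pi_{g-2}\bigl((uz-u^{g-1})+u(u^{g-2}-z)\bigr)=0$. This proves the claim, and with it the first formula.

For the second we use the reflection principle. Since $p\le\ell$, every line has $r\ne r'$. Walks with $r$ and $r'$ up steps end at $2r-a$ and $2r'-a$, which are mirror images on opposite sides of $r+r'-a$. Give these two kinds of walks opposite signs. On the walks which visit $r+r'-a$, reflecting the portion after the first visit is a sign-reversing involution. The walks left over are those in $W_\be\cup W'_\be$. They all stay on the same side of $r+r'-a$ as the origin, so only one of the two endpoints can occur.
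\end{proof}

As an example, take $\al=(2,2,2)$. Lines 1 and 2 produce
$$
S(\cS_{2,2,2})=\cS_{3,3}+\cS_{2,3,1}+\cS_{1,3,2}+\cS_{2,2,2}+\cS_{1,2,2,1}.
$$
For $\al=(4,4,4)$ and $\be=(2^6)$, line 2 gives $a=2$, $r=1$ and $r'=0$. Of the two walks with one up step, only one avoids $-1$, so $c_{\al,\be}=1$. Both signs can occur even when $\al$ is a partition: in $S(\cS_{3,3,2})$ the coefficient of $\cS_{3,3,2}$ is $1$, while that of $\cS_{2,1,2,1,1,1}$ is $-1$.

\section{Compositions of bounded rank}\label{sec:rank}

We next evaluate the coefficient in Lemma~\ref{signed} one variable at a time. Keep the notation of that lemma, and put $\ell=\ell(\be)$ and $\de_0=0$. Define an acyclic digraph $G$ whose vertices are the quadruples $(i,r,v,U)$, where $0\le i\le k$, $0\le r\le\ell$, $0\le v\le\de_i$, and $U$ is a set of $k-i$ positive integers. There are two kinds of arcs between vertices.
\begin{enumerate}
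\item A \emph{row arc} $(i,r,v,U)\to(i,r+1,v+1,U')$ has sign $+1$. Here $U'$ is obtained by adding one to exactly $\be_{r+1}-1$ elements of $U$, in such a way that all elements remain distinct.
\item A \emph{selection arc} $(i,r,\de_i,U)\to(i+1,r,v,U\setminus\{v\})$, where $v\in U$, has sign $(-1)^j$, with $j$ the number of elements of $U$ smaller than $v$.
\end{enumerate}
A path is \emph{complete} if it runs from $(0,0,0,[k])$ to $(k,\ell,\de_k,\emptyset)$. Its sign is the product of the signs of its arcs.

\begin{lem}\label{paths}
The sum of the signs of the complete paths is $(-1)^nc_{\al,\be}$.
\end{lem}
\begin{proof}
Sorting tableaux by their first column gives
$$
K_\be=\sum_{0=r_0\le r_1\le\dots\le r_k=\ell}\ \prod_{i=1}^k\ \prod_{r_{i-1}<r\le r_i}x_i\,e_{\be_r-1}(x_{i+1},\dots,x_k),
$$
where $e_j$ is an elementary symmetric polynomial. Fix a summand, multiply it by $A_{[k]}$, and extract the coefficients of $x_1^{\de_1},x_2^{\de_2},\dots$ in turn. At the start of stage $i$ we have a signed sum of alternants $A_U(x_i,\dots,x_k)$, times the factors not yet used. Laplace expansion writes such an alternant as a sum of terms $\pm x_i^vA_{U\setminus\{v\}}(x_{i+1},\dots,x_k)$, one for each selection and with the sign given above. We then multiply by the factors for $r_{i-1}<r\le r_i$. By the Pieri rule $e_jA_U=\sum A_{U'}$, each of these corresponds to taking a row arc. No later factor involves $x_i$, so at the end of the stage we keep exactly the terms with $v=\de_i$.
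\end{proof}

The digraph is large, but little of it is used when the rank is small. The next result contains Theorem~\ref{dichotomy}(a).

\begin{thm}\label{rank}
Fix $d\ge1$. For $\al$ of rank at most $d$, the coefficient $c_{\al,\be}$ can be computed in time $n^{O(d)}$. Moreover, there is a sign-reversing involution on the complete paths, computable in time $n^{O(d)}$, whose fixed points all have the same sign.
\end{thm}
\begin{proof}
We may take $d$ to be the rank of $\al$, so that $d\le n$. View a complete path as a motion of $k$ tokens which start at $1,\dots,k$ and never move left. The token chosen by the $j$th selection arc will be called token $j$. Its position is then recorded by $v$, and it finishes at $\de_j\le 2n$. At a vertex $(i,r,v,U)$ of the path, $U$ is the set of positions of tokens $i+1,\dots,k$.

At most $d$ parts of $\al$ exceed $d$, so $\de_j\le j+d$ for all but at most $d$ values of $j$. Hence at least $i-d$ of the tokens $1,\dots,i$ finish in $[i+d]$, and so they started there. At most $i+d$ tokens started in $[i+d]$, which shows that $|U\cap[i+d]|\le2d$. Also, at most $d$ tokens finish beyond $k+d$. Thus at most $3d$ elements of $U$ lie outside the interval $I=\{i+d+1,\dots,k+d\}$. Since $|U|=|I|$, the symmetric difference of $U$ and $I$ is a subset of $[2n]$ with at most $6d$ elements.

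So all complete paths lie in an induced subgraph with $n^{O(d)}$ vertices, which we can list. Adjacency is easily tested by comparing $U$ and $U'$ in increasing order. Working backwards through this subgraph, compute for each vertex the numbers of positive and of negative paths to the terminal vertex. These numbers have polynomially many digits, and by Lemma~\ref{paths} they determine $c_{\al,\be}$.

Finally, order the positive complete paths lexicographically, and do the same for the negative ones. Match the $j$th positive path with the $j$th negative path whenever both exist, and fix all other paths. The numbers just computed let us find the index of a given path, and the path with a given sign and index, one arc at a time. This involution has the required properties.
\end{proof}

\section{Rectangles}\label{sec:rect}

For $\tau\in\fS_k$ let $P_i(\tau)=\tau(1)+\dots+\tau(i)$. Given integers $s=(s_1,\dots,s_{k-1})$, define
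$$
\theta(s)=\sum_{\tau\in\fS_k}\sgn(\tau)\prod_{i=1}^{k-1}\chi\bigl(P_i(\tau)\le s_i\bigr).
$$
We will show that each of these sums is a coefficient of the antipode.

\begin{thm}\label{rect}
Let $k\ge2$ and $M=4k^2$, and suppose $0\le s_j\le k^2$ for all $j$. Let $\be$ be the composition of $kM$ which has a $2$ in each of the positions
$$
\rho_j=jM+\binom{j+1}{2}-(j-1)-s_j\qquad(1\le j\le k-1)
$$
and ones elsewhere. Then $c_{(M^k),\be}=\theta(s)$.
\end{thm}
\begin{proof}
We have $|\rho_j-jM|\le k^2$. So the $\rho_j$ are increasing and lie between $1$ and $\ell(\be)=kM-k+1$, and $\be$ is well defined. Since $kM$ is even, Lemma~\ref{signed} says that $c_{(M^k),\be}$ is the signed number of pairs $(\tau,T)$ in which $T$ has shape $\be$ and contains $i$ exactly $M+i-\tau(i)$ times.

Let $y_j\in[k]$ be the second entry in row $\rho_j$. Any choice of $\tau$ and $y=(y_1,\dots,y_{k-1})$ determines a unique filling with the right content and weakly increasing first column, because $M>2k$. The number of entries at most $i$ in that column is
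$$
t_i=iM+\binom{i+1}{2}-P_i(\tau)-\#\{j:y_j\le i\},
$$
and $|t_i-iM|\le2k^2$ for $0\le i\le k$. Row $\rho_j$ is strictly increasing if and only if $\rho_j\le t_{y_j-1}$. By our two estimates, this always fails when $y_j\le j$ and always holds when $y_j\ge j+2$. Therefore we are counting the pairs $(\tau,y)$ such that, for every $j$,
\begin{equation}\label{valid}
y_j\ge j+2\qquad\text{or}\qquad \bigl(y_j=j+1\ \text{ and }\ \rho_j\le t_j\bigr).
\end{equation}

Define an involution on these pairs as follows. Find the least $j$, if any, with $y_j\ge j+2$. Interchange $\tau(j)$ and $\tau(j+1)$, and leave $y$ alone. Among the $t_i$ only $t_j$ changes, and $t_j$ plays no role in~\eqref{valid} for this $y$. So the map is well defined, and it is clearly a sign-reversing involution.

The fixed points have $y_j=j+1$ for all $j$. In that case exactly $j-1$ entries of $y$ are at most $j$, so $\rho_j\le t_j$ becomes $P_j(\tau)\le s_j$. The signed number of fixed points is therefore $\theta(s)$.
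\end{proof}

To illustrate, let $k=3$ and $s=(2,4)$. The permutations satisfying both inequalities are $123$, $132$ and $213$, so $\theta(s)=-1$. Here $\al=(36,36,36)$, and $\be$ has twos in positions $35$ and $70$. Line 4 of the table in Section~\ref{sec:three} gives the same value.

Although $\theta$ is defined by upper bounds, we are free to turn any of them into lower bounds.

\begin{lem}\label{flip}
For every $I\subseteq[k-1]$,
$$
\theta(s)=(-1)^{|I|}\sum_{\tau\in\fS_k}\sgn(\tau)\prod_{i\notin I}\chi\bigl(P_i(\tau)\le s_i\bigr)\prod_{i\in I}\chi\bigl(P_i(\tau)>s_i\bigr).
$$
\end{lem}
\begin{proof}
Interchanging $\tau(i)$ and $\tau(i+1)$ reverses the sign and preserves $P_j$ for $j\ne i$. So if the condition on $P_i$ is omitted from a sum of this form, the sum vanishes. Hence replacing that condition by its negation multiplies the sum by $-1$. Do this for each $i\in I$ in turn.
\end{proof}

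\section{The obstruction}\label{sec:hard}

Our link between $\GapP$ and $\theta$ will be a signed packing problem. An \emph{instance} consists of positive integers $m$ and $L\ge2$, seven $m$-element sets of integers $X_1,\dots,X_7$, and integers $b_1,\dots,b_m\ge 56L$. Writing $X=X_1\cup\dots\cup X_7$, we require that
\begin{equation}\label{instance}
\min X_h\ge 2hL\ \text{ for all }h,\qquad \sum_{h=1}^7(\max X_h-2hL)<L,\qquad \sum_{u=1}^m b_u=\sum_{x\in X}x.
\end{equation}
In particular, $X_h$ lies in the interval $[2hL,(2h+1)L)$. An \emph{array} is an $m\times7$ matrix whose $h$th column is an ordering of $X_h$. Its \emph{sign} is the product of the signs of these seven orderings. It is a \emph{solution} if row $u$ has sum $b_u$ for every $u$.

The next lemma combines two standard devices: signed counts of subdigraphs with prescribed degrees, as in Alon and Tarsi~\cite{AT}, and the encoding of several equations as the digits of one, as in Garey and Johnson~\cite{GJ}. We give the details because we need an exact equality, including signs.

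\begin{lem}\label{arrays}
Let $f\in\GapP$. From $w$ one can construct in polynomial time an instance, written in unary, and a sign $\ep$ such that the sum of the signs of the solutions is $\ep f(w)$.
\end{lem}
\begin{proof}
We pass from circuits to linear systems, then to digraphs, and then to arrays.

Write $f=f_0-f_1$ with $f_0,f_1\in\SP$. The usual simulation of a verifier by a circuit produces a Boolean circuit $C$ with inputs $\xi_0,\xi_1,\dots$ which accepts exactly when $(\xi_1,\xi_2,\dots)$ is a witness for $f_{\xi_0}(w)$. Thus $f(w)$ is the sum of $(-1)^{\xi_0}$ over the accepted inputs. We may assume that $C$ consists of NOT gates, AND gates and gates which make two copies of a wire, that each wire is used at most once, and that each input enters a gate. Introduce a $0$-$1$ variable for each wire, and impose the equations
$$
x+z=1,\qquad x+x'-2z-z'=0,\qquad 2x-z-z'=0
$$
for the three kinds of gates, respectively. Here $x,x'$ are inputs and $z,z'$ are outputs, except that for an AND gate $z'$ is a new $0$-$1$ variable, whose value is determined by $x$ and $x'$. Add the equation $x=1$ for the output wire. Finally, give each variable $x$ other than $\xi_0$ a twin $\bar x$, together with the equation $x-\bar x=0$. Call the resulting system $B\xi=d$. Its $0$-$1$ solutions correspond to the accepted inputs, and the number of ones $|\xi|$ has the parity of $\xi_0$. So
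$$
f(w)=\sum_{\xi\,:\,B\xi=d}(-1)^{|\xi|}.
$$
Each equation involves at most four variables, and each variable occurs in one, two or three equations.

Next we build a digraph with positive arc weights $\omega_e$. It has vertices $i^+,i^-$ for each equation $i$, and $v',v''$ for each variable $v$. The arcs come in \emph{bundles}, one for each variable. The bundle of $v$ contains
\begin{enumerate}
\item an arc $v'\to v''$ of weight $\sum_i|B_{iv}|$,
\item arcs $v''\to i^+$ and $i^-\to v'$ of weight $B_{iv}$ whenever $B_{iv}>0$, and
\item arcs $v''\to i^-$ and $i^+\to v'$ of weight $-B_{iv}$ whenever $B_{iv}<0$.
\end{enumerate}
Assign the \emph{demand} $\pm d_i$ to $i^\pm$, and demand $0$ to all other vertices. A set $F$ of arcs is \emph{feasible} if, at each vertex, the weight of $F$ coming in minus the weight going out equals the demand. The conditions at $v'$ and $v''$ say exactly that $F$ contains all or none of the bundle of $v$. This bundle contributes a net inflow of $\pm B_{iv}$ at $i^\pm$. Since each bundle has an odd number of arcs,
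$$
f(w)=\sum_{F\text{ feasible}}(-1)^{|F|}.
$$
Identify the vertex set with $[m]$. Let $t_u$ be the demand at $u$ plus the total weight of all arcs leaving $u$. Inspection of the equations shows that $0\le t_u\le6$ and $\omega_e\le 6$. The demands sum to zero, so $\sum_ut_u=\sum_e\omega_e$.

Every vertex meets at most four arcs. So we can greedily color the arcs with $1,\dots,7$ in such a way that each color class is a matching. Color $h$ partitions $[m]$ into matched pairs and singletons. Let $\la_h(u)$ be the least element of the part containing $u$. Put $K=m+43$ and $L=K^8$. For each part of the $h$th partition, with least element $\la$, place $2hL+\la K^h$ in $X_h$. If the part comes from an arc $e$, also place $2hL+\la K^h+\omega_e$ in $X_h$. Set
$$
b_u=56L+t_u+\sum_{h=1}^7\la_h(u)K^h.
$$
Then~\eqref{instance} holds, and all the numbers are polynomially bounded.

When a row of an array is added in base $K$, there is no carry in the eight lowest digits. So in a solution, the entry in row $u$ and column $h$ must have $\la=\la_h(u)$. An array with this property is specified by choosing, for each arc $e$, which of its two ends receives the entry containing $\omega_e$. Let $F$ be the set of arcs for which this end is the head. The units digit of the $u$th row sum equals $t_u$ precisely when $F$ meets the demand at $u$. Thus solutions correspond to feasible sets. Changing the choice at one arc transposes two entries of a column. So the array for $F$ has sign $\ep(-1)^{|F|}$, where $\ep$ is the sign of the array for $F=\emptyset$.
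\end{proof}

We now force a permutation to spell out a solution. The idea is to use the largest values as separators which turn inequalities into equalities.

\begin{proof}[Proof of Theorem~\ref{universal}]
Take the instance from Lemma~\ref{arrays}. List the elements of $[15L]\setminus X$ as $\eta_1,\dots,\eta_J$, in any order for now, and note that $J\ge2$. Put $N=J+m$ and $\eta_{J+u}=b_u$ for $u\in[m]$. Let $k=15L+N$. Divide the positions $1,\dots,k$ from left to right into $N$ \emph{blocks}, each followed by one \emph{separator} position. The first $J$ blocks have length one, and the other $m$ are \emph{long} blocks of length seven. Define
$$
z_j=k+1-j,\qquad Q_j=\sum_{i=1}^j(\eta_i+z_i).
$$
By~\eqref{instance} we have $Q_N=\binom{k+1}2$. Impose the following conditions on $\tau\in\fS_k$, exactly one for each $i\in[k-1]$:
\begin{enumerate}
\item[(i)] $P_i(\tau)\le Q_j-z_j$ if $i$ is the last position of block $j$;
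\item[(ii)] $P_i(\tau)> Q_j-1$ if $i$ is the separator after block $j$ and $j<N$;
\item[(iii)] $P_i(\tau)\le Q_{j-1}+h(h+1)L+L-1$ if $i$ is the $h$th position of a long block $j$ and $h\le6$.
\end{enumerate}
Let $s_i$ be the right side of the $i$th condition. Then $0\le s_i\le Q_N\le k^2$. Observe that (ii) holds automatically for $j=N$.

We claim that $\tau$ satisfies these conditions if and only if the $j$th separator holds $z_j$ for all $j$, the short blocks hold $\eta_1,\dots,\eta_J$ in order, and the long blocks are the rows of a solution. Such a permutation does satisfy them, with (iii) following from~\eqref{instance}.

Conversely, (i) and (ii) show that the $j$th separator holds a value at least $z_j$. As $z_1,z_2,\dots$ are $k,k-1,\dots$, induction on $j$ shows that this value is $z_j$. Consequently the partial sums at the end of block $j$ and at its separator are exactly $Q_j-z_j$ and $Q_j$, and block $j$ has sum $\eta_j$. This determines the short blocks, and leaves the elements of $X$ for the long ones. Now suppose that, for some $h\le6$ and all $h'<h$, the entries in position $h'$ of the long blocks are the elements of $X_{h'}$. The first $h-1$ entries of any long block then add up to at least $h(h-1)L$. By (iii), its $h$th entry is less than $(2h+1)L$, and so belongs to $X_h$. There are $m$ long blocks, so these entries exhaust $X_h$. By induction this holds for all $h\le6$, and $X_7$ is left for the last position. The claim follows.

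Any array, whether or not it is a solution, can be inserted into the long blocks, with the other positions filled as above. The resulting permutation has sign $\ep'$ times the sign of the array, where $\ep'$ is a constant which can be computed from any one array. So Lemmas~\ref{flip} and~\ref{arrays} give
$$
\theta(s)=(-1)^{N-1}\ep'\ep f(w).
$$
Interchanging $\eta_1$ and $\eta_2$ negates $\ep'$, so we can arrange that $\theta(s)=f(w)$. Theorem~\ref{rect} now supplies $\al$ and $\be$, of size $4k^3$.
\end{proof}

Recall that $\mathsf{C_=P}$ is the class of zero sets of $\GapP$ functions. Together with Lemma~\ref{signed}, the theorem has the following immediate consequence.

\begin{cor}
Deciding whether $c_{\al,\be}=0$ is $\mathsf{C_=P}$-complete, and deciding whether $c_{\al,\be}>0$ is $\PP$-complete, under many-one reductions. Both statements remain true when $\al$ is a rectangle and all parts of $\be$ are at most $2$.
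\end{cor}

The remaining step is a standard argument about closure properties of $\SP$; compare~\cite{FFK,OH}.

\begin{proof}[Proof of Theorem~\ref{dichotomy}]
Part (a) follows from Theorem~\ref{rank}. If a hereditary set has unbounded rank, then it contains every rectangle, and the rank is unbounded on rectangles. This proves the last sentence of the theorem.

For (b), suppose there is a cancellation-free formula on $\cC$. When $\al\in\cC$, the number of $F\in\cF_\al$ of shape $\be$ is $|c_{\al,\be}|$. By Theorem~\ref{universal}, it follows that $|f|\in\SP$ for every $f\in\GapP$. Consider a language $\{w:f(w)>0\}$ in $\PP$. The function
$$
f^*=1+|f|-|f-1|
$$
is then in $\GapP$, and it equals $2$ on the language and $0$ elsewhere. Hence $f^*=|f^*|$ is in $\SP$. Counting unordered pairs of distinct witnesses shows that $\binom{f^*}{2}\in\SP$, and this is the indicator function of the language. So $\PP=\UP$.

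Conversely, suppose $\UP=\PP$. Consider the tuples $(\al,\be,\ep,j)$ with $\ep=\pm1$ and $1\le j\le\ep c_{\al,\be}$, where $j$ is written in binary. By Lemma~\ref{signed} they form a language in $\PP$, so each has a unique witness $\zeta$ for some polynomial-time verifier. Let $\cF_\al$ consist of the resulting quadruples $(\be,\ep,j,\zeta)$, with shape $\be$ and sign $\ep$. This is a cancellation-free formula on all compositions.
\end{proof}

The first half of this proof did not use the signs. So unless $\UP=\PP$, even the absolute values $|c_{\al,\be}|$ for rectangles are not given by a $\SP$ function.

\section{The ribbon basis}\label{sec:ribbon}

One might hope to avoid the obstruction by expanding in the ribbon basis, since the results of~\cite{AM,Cam17,Cam23} do cover rectangles there. A cancellation-free ribbon expansion of $\cS_\al$ for all $\al$ is recorded as an open problem in~\cite{Dau}. We show that it meets the same obstruction.

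We need two facts about the ribbon functions $R_\be$ from~\cite{GKLLRT}. If $\mu$ has nonnegative entries, then $H_\mu=\sum_\be R_\be$, summed over the compositions $\be$ of $|\mu|$ all of whose partial sums are partial sums of $\mu$. Also $S(R_\be)=(-1)^{|\be|}R_{\be^t}$, where $\be^t$ is the conjugate composition. Cancellation-free formulas are defined as before, with $R_{\sh F}$ in place of $\cS_{\sh F}$.

\begin{thm}
Let $f\in\GapP$. From $w$ one can construct in polynomial time compositions $\al$ and $\be$ such that the coefficient of $R_\be$ in $\cS_\al$ is $f(w)$. The same is true with $S(\cS_\al)$ in place of $\cS_\al$. Consequently, each of these two ribbon expansions has a cancellation-free formula valid for all $\al$ if and only if $\UP=\PP$.
\end{thm}
\begin{proof}
Take the instance from Lemma~\ref{arrays}, and this time let $k=30L$ and $M=k^2$. List $[k]\setminus X$ as $\eta_1,\dots,\eta_J$, so that $J>15L$, and put $\eta_{J+u}=b_u$. Divide the positions $1,\dots,k$ into $J$ blocks of length one followed by $m$ blocks of length seven, without separators. Let $l_i=-M$ if $i$ is the first position of a block, and $l_i=(2h-1)L$ if $i$ is the $h$th position of a block with $h\ge2$. Define
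$$
\al_i=i-l_i,\qquad \be_j=\eta_j-\sum_{i\text{ in block }j}l_i .
$$
The $\al_i$ are positive because $J>13L$. We have $\be_j=M+\eta_j$ for short blocks and $\be_j=M+\eta_j-48L\ge M+8L$ for long ones. Since $\sum_j\eta_j=\binom{k+1}{2}$, we also have $|\al|=|\be|$.

By~\eqref{JT}, the coefficient of $R_\be$ in $\cS_\al$ is the signed number of $\si\in\fS_k$ such that all the numbers $\mu_i=\si(i)-l_i$ are nonnegative, and every partial sum of $\be$ is a partial sum of $\mu$. We claim that these are the permutations whose short blocks hold $\eta_1,\dots,\eta_J$ and whose long blocks are the rows of a solution. Such permutations clearly qualify.

For the converse, note that $\binom{k+1}2<M$. So a partial sum of $\mu$ ending in block $j$ lies in $[jM,(j+1)M)$, and so does $\be_1+\dots+\be_j$. Hence the latter must be attained within block $j$. This gives $\si(j)=\eta_j$ for $j\le J$, and leaves $X$ for the long blocks. For $h\ge2$, the condition $\mu_i\ge0$ puts the $h$th entry of each long block in $X_h\cup\dots\cup X_7$. By downward induction on $h$, the long blocks form an array. It now follows from~\eqref{instance} that the sum of the $\mu_i$ over a proper initial segment of a long block $j$ is less than
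$$
M+2L+5L+L\le\be_j .
$$
By induction on $j$, the sum $\be_1+\dots+\be_j$ is attained at the end of block $j$. So the entries of $\si$ in block $j$ add up to $\eta_j$, and the array is a solution.

As in the proof of Theorem~\ref{universal}, the coefficient is therefore $\pm f(w)$, with a sign which is easy to compute and is reversed by interchanging $\eta_1$ and $\eta_2$. We may thus make it either $f(w)$ or $(-1)^{|\al|}f(w)$. In the second case, the coefficient of $R_{\be^t}$ in $S(\cS_\al)$ is $f(w)$. Both families of coefficients are in $\GapP$ by~\eqref{JT}, so the last assertion follows by the argument for Theorem~\ref{dichotomy}(b).
\end{proof}

\section{Future work and open problems}

We close with three questions suggested by these results.
\begin{enumerate}
\item Theorem~\ref{rank} gives a cancellation-free formula for each fixed rank, but its involution is defined by counting. Is there a rule as explicit as Theorem~\ref{three} for compositions with four parts, or for all compositions of rank two?
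\item The exponent in Theorem~\ref{rank} grows with the rank $d$. Can $c_{\al,\be}$ be computed in time $\phi(d)\,n^{O(1)}$ for some function $\phi$?
\item Benedetti and Sagan also studied the antipode of the Poirier--Reutenauer Hopf algebra of tableaux. Does an analogue of Theorem~\ref{universal} hold there?
\end{enumerate}

\end{document}
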